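\documentclass{amsart}

\newtheorem{THM}{Theorem}
\newtheorem{Lemma}[THM]{Lemma}
\newtheorem{Prop}[THM]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lap}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ltwo}{\log_{(2)}}
\newcommand{\lthree}{\log_{(3)}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A sharp volume test for the Liouville property]{A sharp volume test for the Liouville property of Cartan-Hadamard manifolds, and harmonic functions missed by the limiting angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Cartan-Hadamard manifold of dimension $m\geq 3$ has no non-constant bounded harmonic functions if its volume growth satisfies
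\[
\limsup_{r\to\infty}\frac{V(r)}{r^m\sqrt{\log r\,\log\log\log r}}<\frac{4|\mS^{m-2}|}{m\sqrt{m-2}},
\]
and that the constant is best possible. No symmetry and no lower curvature bound are assumed. We also find the critical constant for the Liouville property under a lower bound $-c/(r^2\log r)$ on the radial curvatures. It is $1/m$, whereas under radial symmetry it is $1/2$. Finally, in every dimension $m\geq 4$ we construct a manifold with curvature between $-C\log^2 r$ and $-1$, and another with bounded negative curvature, on which the Dirichlet problem at infinity is solvable but some bounded harmonic function does not come from the limiting angle of Brownian motion. The proofs use the monotonicity formula for minimal hypersurfaces and explicit sub- and supersolutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two questions about Brownian motion on a Cartan-Hadamard manifold $M$ of dimension $m\geq 3$. How close to Euclidean space can $M$ be and still carry a non-constant bounded harmonic function? And when such functions exist, do they all come from the limiting direction of the Brownian path? We say that $M$ is \emph{Liouville} if its bounded harmonic functions are constant.

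Under radial symmetry, both questions can be treated by separating variables. March \cite{March} found that the critical radial curvature for the Liouville property is $-c/(r^2\log r)$ with $c=1/2$, which corresponds to volume growth of order $r^m(\log r)^{(m-1)/2}$. Our starting point is the work of Neel \cite{Neel} on a class of martingales that includes Brownian motion on minimal submanifolds. He showed, with no symmetry assumption, that the same constant $1/2$ separates finite from infinite quadratic variation of the angular process. He also identified the drift of that process as the obstacle to drawing conclusions about harmonic functions, and treated it only in the symmetric case. We show that without symmetry the answers to both questions change.

Our first theorem gives the exact threshold for the Liouville property in terms of volume. Let $V(r)$ be the volume of the ball of radius $r$ about a fixed point, write $\ltwo r=\log\log r$ and $\lthree r=\log\log\log r$, and put
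\[
C_m=\frac{4|\mS^{m-2}|}{m\sqrt{m-2}} ,
\]
where $|\mS^{m-2}|$ is the area of the unit sphere of dimension $m-2$.

\begin{THM}\label{THM:Volume}
Let $m\geq 3$.
\begin{enumerate}
\item A Cartan-Hadamard manifold of dimension $m$ is Liouville if
\[
\limsup_{r\to\infty}\frac{V(r)}{r^m\sqrt{\log r\,\lthree r}}<C_m .
\]
\item For every $C>C_m$, there is a Cartan-Hadamard manifold of dimension $m$ which is not Liouville and for which this ratio converges to $C$.
\end{enumerate}
\end{THM}

For general complete manifolds, the classical volume conditions yield the Liouville property by way of recurrence (see \cite{ChengYau,Grigoryan}), and they allow little more than quadratic growth. The manifolds in Theorem \ref{THM:Volume} are all transient. To our knowledge, the only volume condition previously known to make them Liouville is $V(r)=O(r^m)$, in which case a theorem of Semmes \cite{Semmes} gives a Poincar\'e inequality, and hence a Harnack inequality, uniformly over all scales.

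The triple logarithm comes from the law of the iterated logarithm. In the extremal examples, the sphere of radius $r$, rescaled by $1/r$, is a long cylinder with two caps, and its cross-section is nearly a unit sphere $\mS^{m-2}$. As a function of $\log r$, the position along the cylinder is essentially a one-dimensional Brownian motion. New length is inserted at the middle, and the question is whether the path keeps returning there. Part (1) says that no other geometry uses volume more efficiently.

The second theorem replaces March's constant.

\begin{THM}\label{THM:Curv}
Let $m\geq3$, and consider Cartan-Hadamard manifolds of dimension $m$ that satisfy, in polar coordinates around some point,
\begin{equation}\label{Eqn:Radial}
K(\Sigma)\geq-\frac{c}{r^2\log r}\quad\text{for all large $r$ and all planes $\Sigma\ni\partial_r$.}
\end{equation}
If $c<1/m$, every such manifold is Liouville. If $c>1/m$, some such manifold is not.
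\end{THM}

The bound \eqref{Eqn:Radial} lies outside the theory of asymptotically non-negative curvature (see \cite{Kasue}), since $1/(r\log r)$ is not integrable.

We turn to the second question. If the curvature is pinched between negative constants, Anderson and Schoen \cite{AS} and Ancona \cite{Ancona87} identified the Martin boundary with the sphere at infinity. Consequently every bounded harmonic function has the form
\begin{equation}\label{Eqn:Rep}
h(x)=\E^x\left[f(\theta_\infty)\right],
\end{equation}
where $\theta_\infty$ is the limiting angle and $f$ is a bounded Borel function. Hsu \cite{Hsu} proved that $\theta_\infty$ exists, and that the Dirichlet problem at infinity is solvable, if for large $r$ either $-Ce^{\lambda r}\leq K\leq-1$ with $\lambda<2$, or $-Cr^{2\beta}\leq K\leq-\alpha(\alpha-1)/r^2$ with $\alpha>\beta+2>2$. The representation \eqref{Eqn:Rep} is known to fail in the examples of \cite{Ancona94,Borbely,ATU}, but there the curvature grows much faster and the Dirichlet problem is not solvable. We show that it fails far earlier.

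\begin{THM}\label{THM:Hidden}
For every $m\geq4$, there are constants $c,C>0$ and two Cartan-Hadamard manifolds of dimension $m$, satisfying respectively
\[
-C\log^2(2+r)\leq K\leq-1\qquad\text{and}\qquad -1\leq K\leq-\frac{c}{\log^2(2+r)},
\]
each of which carries a bounded harmonic function that is not of the form \eqref{Eqn:Rep}. On the first manifold, this function fails to have a non-tangential limit on a set of positive harmonic measure.
\end{THM}

Both manifolds satisfy Hsu's conditions. Ji \cite{Ji} states that the Martin boundary is the sphere at infinity when $-Ce^{\lambda r}\leq K\leq-1$ with $\lambda<2/3$, and makes a similar statement for quadratically decaying upper bounds. Theorem \ref{THM:Hidden} contradicts these two statements when $m\geq4$. It has no bearing on the results of \cite{Ji} about the Dirichlet problem. For surfaces, such an identification does hold, by \cite{NeelSurface}.

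Some cases remain open. We do not decide the borderline cases $C=C_m$ and $c=1/m$ of the first two theorems, or the case $m=3$ of the third. Proposition \ref{Prop:Log} shows that the rate $\log^2r$ is optimal for the local behavior responsible for our example, but we do not claim that it is the slowest rate at which \eqref{Eqn:Rep} can fail.

We close the introduction with the sources of our methods. The use of the logarithm of a positive harmonic function to obtain decay of oscillation goes back to Moser \cite{Moser}, and the link between area minimization and Harnack inequalities to Bombieri and Giusti \cite{BG}. That a growing environment can push a reversible walk is known for networks \cite{ABGK}. Like the examples of \cite{Ancona94,Borbely}, ours are warped products. The last one combines phase locking, familiar from averaging theory, with an exit estimate of Freidlin-Wentzell type \cite{FW}.

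\section{Definitions and preliminary results}

Manifolds are smooth and complete. Brownian motion is denoted by $X_\tau$, and $\omega_k$ is the volume of the unit ball in $\bR^k$. Within proofs, $C$ and $c_0$ denote positive constants that may change from line to line.

\subsection{Spherical averages}

Let $(r,\theta)$ be polar coordinates around $o\in M$. In Sections 2--4 we put $t=\log r$, and $B_t$ denotes the open ball about $o$ \emph{of radius $e^t$}. The volume element is $r^{m-1}\Theta(r,\theta)\,dr\,d\theta$. Since $K\leq0$, we have $\Hess(r^2/2)\geq g$. Hence $\Theta$ is non-decreasing in $r$, and
\begin{equation}\label{Eqn:Log}
\Lap\log r\geq (m-2)/r^2 .
\end{equation}
Let $\mu_t=\Theta(e^t,\theta)\,d\theta$. This is the area measure of $\partial B_t$ divided by $e^{(m-1)t}$, and as a measure on the set of directions it is non-decreasing in $t$. Let $a(t)$ be its total mass.

For smooth $w\geq0$, the monotonicity of $\Theta$ and the divergence theorem give
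\begin{equation}\label{Eqn:Mono}
\frac{d}{dt}\int w\,d\mu_t\geq e^{-(m-2)t}\int_{B_t}\Lap w .
\end{equation}
So the spherical averages of a non-negative subharmonic function are non-decreasing, and
\begin{equation}\label{Eqn:Mean}
\omega_m\,w(o)\leq e^{-mt}\int_{B_t}w\leq\frac1m\int w\,d\mu_t .
\end{equation}
By approximation, \eqref{Eqn:Mean} applies to any non-negative convex function of a harmonic function. Its first inequality may be used with any center.

\subsection{Warped products}\label{Sect:Warp}

The examples of Section \ref{Sect:Examples} have the form
\begin{equation}\label{Eqn:Warp}
dr^2+J(r,x)^2dx^2+W(r,x)^2g_{\mS},\qquad x\in[-\pi/2,\pi/2],
\end{equation}
where $g_\mS$ is the round metric on $\mS^{m-2}$, and $J$ and $W$ are even in $x$. Euclidean space corresponds to $J=r$ and $W=r\cos x$. By the formulas of \cite{BO}, the curvature is non-positive if
\begin{equation}\label{Eqn:NPC}
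J_{rr}\geq0,\qquad \Hess W\geq0,\qquad|\nabla W|\geq1,
\end{equation}
where the Hessian and gradient are those of the base $dr^2+J^2dx^2$. The radial curvatures lie between $-J_{rr}/J$ and $-W_{rr}/W$. When the metric is Cartan-Hadamard, its Laplacian acts on functions of $(t,x)$ by
\begin{equation}\label{Eqn:WarpLap}
r^2\Lap=\partial_t^2+(m-2+k)\partial_t+\frac{r^2}{JW^{m-2}}\,\partial_x\Big(\frac{W^{m-2}}{J}\,\partial_x\Big),
\end{equation}
where $k=\partial_t\log(r^{1-m}JW^{m-2})$ will be non-negative in our examples.

\begin{Lemma}\label{Lem:Criterion}
Consider a complete metric of the form \eqref{Eqn:Warp}. Let $U\subset\{x>0\}$ be open, and let $H\geq0$ be continuous on $\overline U$ and superharmonic on $U$. If $H\geq1$ on $\partial U$ and $\inf_UH<1/2$, then the manifold is not Liouville.
\end{Lemma}

\begin{proof}
The probability that $x(X_\tau)$ is eventually positive is a bounded harmonic function $h$ of the starting point. By optional stopping, the probability of ever leaving $U$ is at most $H$, so $h>1/2$ somewhere. At the image of that point under the isometry $x\mapsto-x$, we have $h<1/2$.
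\end{proof}

\section{The Liouville property}

\subsection{Minimal hypersurfaces and necks}

We first show that a hypersurface which divides a sphere into two large parts has nearly the area of a Euclidean equatorial disk, unless $a$ has recently increased.

\begin{Lemma}\label{Lem:Neck}
Let $E$ be an open set with smooth boundary in a neighborhood of $\overline{B_t}$. Suppose that $E$ and the complement of $\overline E$ both have $\mu_t$-measure at least $y$. Then for every $s>0$,
\[
\frac{\Area(\partial E\cap\overline{B_t})}{e^{(m-1)t}}\geq
\min\Big\{\omega_{m-1}(1-e^{-s})^{m-1},\ e^{-(m-1)s}\big(y-a(t)+a(t-s)\big)\Big\}.
\]
\end{Lemma}

\begin{proof}
Let $E'$ minimize the perimeter in $\overline{B_t}$ among sets that agree with $E$ outside $B_t$ (see \cite{Simon} for the facts used here). It suffices to bound the perimeter of $E'$ from below.

Suppose that the support of its boundary contains a point $q\in B_{t-s}$. Inside $B_t$ this boundary is stationary, and its density at $q$ is at least 1. Since $\Hess(d(q,\cdot)^2/2)\geq g$, the monotonicity formula holds as in Euclidean space. Applied to the ball about $q$ of radius $(1-e^{-s})e^t$, it gives the first bound.

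Otherwise the indicator of $E'$ is almost everywhere constant on $B_{t-s}$. Suppose that it is 0, the other case being symmetric. Let $\Omega$ be the set of directions $\theta$ with $(e^t,\theta)\in E$. For almost every $\theta\in\Omega$, the indicator of $E'$ has variation at least 1 along the segment $e^{t-s}\leq r\leq e^t$ of the corresponding ray. The volume element increases along rays, so the perimeter is at least $e^{(m-1)(t-s)}\mu_{t-s}(\Omega)$. Finally, $\mu_t-\mu_{t-s}$ is a positive measure of mass $a(t)-a(t-s)$. Thus $\mu_{t-s}(\Omega)\geq y-a(t)+a(t-s)$, which gives the second bound.
\end{proof}

For $y,s>0$, put
\[
\kappa(y,s)=\min\Big\{\omega_{m-1}(1-e^{-s})^{m-1},\ \tfrac12e^{-(m-1)s}y\Big\}.
\]

\subsection{The spreading of sublevel sets}

The next lemma is the main estimate. If the level is allowed to rise like $r^p$, then a sublevel set of a positive harmonic function gains spherical measure at a rate proportional to $\sqrt p$.

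\begin{Lemma}\label{Lem:Spread}
Let $0<\eps<1/10$, $0<p\leq\eps^2$, $0\leq T_1\leq T$, and $\delta,y,s>0$. Assume that
\[
\delta':=\eps^{-1/\eps}e^{pT}\delta\leq1/2 .
\]
Let $u$ be positive and harmonic near $\overline{B_T}$, and suppose that $\mu_t(u\leq\delta)\geq y$ and $\mu_t(u\geq1/2)\geq y$ for all $t\in[T_1,T]$. Then for all $t\in[T_1,T]$,
\[
\mu_t(u<\delta')\geq2(1-2\eps)^2(m-1)\,\kappa(y,s)\sqrt{\frac{p}{m-2}}\,\Big(t-T_1-1-\frac{2s\,a(T)}{y}\Big).
\]
\end{Lemma}

\begin{proof}
Let $z=\log u-p\log r$. By \eqref{Eqn:Log},
\[
-\Lap z\geq|\nabla\log u|^2+\frac{p(m-2)}{r^2}\geq(1-\eps)|\nabla z|^2+\frac{p(m-2)-p^2/\eps}{r^2}.
\]
Here $p^2/\eps\leq\eps p(m-2)$. So the function $v=\eps(ur^{-p}/\delta)^\eps$, a constant multiple of $e^{\eps z}$, satisfies
\[
-\Lap v\geq(1-2\eps)\,\eps v\Big(|\nabla z|^2+\frac{p(m-2)}{r^2}\Big)\geq\gamma\,\frac{|\nabla v|}{r},
\]
where $\gamma=2(1-2\eps)\sqrt{p(m-2)}$.

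Choose a smooth, convex, non-increasing $\chi:[0,\infty)\to[0,1]$ with $\chi(\eps)\geq1-2\eps$ and $\chi=0$ on $[1,\infty)$, and let $w=\chi(v)$. Since $v\to\infty$ at $o$, the function $w$ vanishes near $o$ and is smooth. Moreover,
\begin{equation}\label{Eqn:Key}
\Lap w\geq\chi'(v)\Lap v\geq\gamma\,|\nabla w|/r .
\end{equation}
On $\partial B_\sigma$ with $0\leq\sigma\leq T$, we have $w\geq1-2\eps$ where $u\leq\delta$, and $w=0$ where $u\geq\delta'$.

Let $I$ be the set of $\sigma\in[T_1,t]$ with $a(\sigma)-a(\sigma-s)\leq y/2$. The integral of $a(\sigma)-a(\sigma-s)$ over $[T_1,t]$ is at most $s\,a(T)$, so
\[
|I|\geq t-T_1-2s\,a(T)/y .
\]
For $\sigma\in I$, Lemma \ref{Lem:Neck} applies in $B_\sigma$ to $E=\{w>l\}$, for each regular value $l\in(0,1-2\eps)$. The coarea formula then gives
\[
P(\sigma):=e^{-(m-1)\sigma}\int_{B_\sigma}|\nabla w|\geq(1-2\eps)\kappa(y,s)\qquad\text{for $\sigma\in I$.}
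\]
For every $\sigma\leq T$, integration by parts in $r$ shows that
\[
e^{-(m-2)\sigma}\int_{B_\sigma}\frac{|\nabla w|}{r}=P(\sigma)+\int_{-\infty}^\sigma e^{-(m-2)(\sigma-\sigma')}P(\sigma')\,d\sigma' .
\]
We insert this and \eqref{Eqn:Key} into \eqref{Eqn:Mono} and integrate up to $t$. The result is
\[
\begin{split}
\int w\,d\mu_t&\geq\gamma\int_{-\infty}^tP(\sigma)\,\frac{m-1-e^{-(m-2)(t-\sigma)}}{m-2}\,d\sigma\\
&\geq\gamma(1-2\eps)\kappa(y,s)\,\frac{m-1}{m-2}\,\big(|I|-1\big).
\end{split}
\]
The left side is at most $\mu_t(u<\delta')$, and the lemma follows.
\end{proof}

\subsection{The volume test}

\begin{proof}[Proof of Theorem \ref{THM:Volume}(1)]
For $s>0$ we have $V(e^{t+s})\geq a(t)e^{mt}(e^{ms}-1)/m$. Taking $s$ large and using the hypothesis, we find $\eps\in(0,1/10)$ such that
\begin{equation}\label{Eqn:Hyp}
a(T)<4(1-4\eps)^{m+3}\,|\mS^{m-2}|\sqrt{\frac{T\ltwo T}{m-2}}\qquad\text{for all large $T$.}
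\end{equation}
In particular, $a(T)=o(T)$. We claim that, for all large $T$, every harmonic function $u$ on $M$ satisfies
\begin{equation}\label{Eqn:Osc}
\osc_{B_{\eps T}}u\leq\Big(1-\frac1{\log T}\Big)\osc_{B_{T+1}}u .
\end{equation}

Suppose not, and normalize $u$ to have infimum 0 and supremum 1 on $B_{T+1}$. Then $0<u<1$ there, and both $u$ and $1-u$ are less than $1/\log T$ somewhere in $B_{\eps T}$. Each estimate below therefore holds for $1-u$ as well as for $u$. How large $T$ must be does not depend on $u$.

Let $\delta_0=2/\log T$ and $\vphi=(\delta_0-u)_+$, so that $\vphi(q)\geq\delta_0/2$ at some $q\in B_{\eps T}$. For $t\in[2\eps T,T]$, the ball of radius $e^t/2$ about $q$ lies in $B_t$. We use the first inequality of \eqref{Eqn:Mean} about $q$ and the second about $o$, and obtain
\[
\mu_t(u\leq\delta_0)\geq y_0:=2^{-m-1}m\,\omega_m\qquad\text{for $t\in[2\eps T,T]$.}
\]
The same bound for $1-u$ gives $\mu_t(u\geq1/2)\geq y_0$.

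Now apply Lemma \ref{Lem:Spread} with $T_1=2\eps T$, $\delta=\delta_0$, $y=y_0$, $s=1$, and $p=1/T$. For $t\geq3\eps T$, the resulting lower bound is at least a constant times $\sqrt T$. So, with $\delta_1=e\,\eps^{-1/\eps}\delta_0$ and $T$ large,
\[
\mu_t(u\leq\delta_1)\geq y_1:=2\omega_{m-1}\eps^{1-m}\qquad\text{for $t\in[3\eps T,T]$.}
\]
As before, it follows that $\mu_t(u\geq1/2)\geq y_1$ for the same $t$.

We apply Lemma \ref{Lem:Spread} a second time, with
\[
T_1=3\eps T,\quad\delta=\delta_1,\quad y=y_1,\quad s=\log(1/\eps),\quad p=(1-\eps)\frac{\ltwo T}{T}.
\]
This is allowed for large $T$, because $p\to0$ and $\delta'=O((\log T)^{-\eps})$. For these values, $(m-1)\kappa(y,s)=(1-\eps)^{m-1}|\mS^{m-2}|$. At $t=T$, the last factor in the lemma is at least $(1-4\eps)T$. Therefore
\[
\mu_T(u<1/2)\geq2(1-4\eps)^{m+3}\,|\mS^{m-2}|\sqrt{\frac{T\ltwo T}{m-2}} .
\]
The same is true of $\mu_T(u>1/2)$. Adding the two contradicts \eqref{Eqn:Hyp}, and \eqref{Eqn:Osc} is proved.

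Let $T_j=(2/\eps)^j$. Then $B_{T_j+1}\subset B_{\eps T_{j+1}}$ and $\sum_j1/\log T_j=\infty$. Iterating \eqref{Eqn:Osc} along this sequence shows that a bounded harmonic function has zero oscillation on every ball.
\end{proof}

\subsection{The curvature test}

\begin{proof}[Proof of Theorem \ref{THM:Curv} for $c<1/m$]
We may assume that $c>0$. Fix $c'\in(c,1/m)$. Let $G$ solve the scalar Jacobi equation for a non-positive lower bound on the radial curvatures that equals $-c/(r^2\log r)$ for large $r$. The function $y=rG'/G-1\geq0$ satisfies $dy/dt\leq-y+c/t$ for large $t$, so eventually $y\leq c'/t$. Hence $G\leq Cr\,t^{c'}$.

Let $g_t$ be the metric of $\partial B_t$ multiplied by $e^{-2t}$, so that its volume measure is $\mu_t$. By the Rauch theorem, for $t\geq1$ the eigenvalues of $g_t$ relative to the round metric lie in $[1,\lambda^2]$, where $\lambda=Ct^{c'}$. Diagonalizing $g_t$, we see that
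\[
d\mu_t\leq\lambda^{m-1}d\theta\qquad\text{and}\qquad|d\vphi|^2_{g_t}\,d\mu_t\geq\lambda^{-1}|d\vphi|^2_{\rm round}\,d\theta .
\]
So $g_t$ satisfies the Poincar\'e inequality with constant $Ct^{c'm}$.

Let $u$ be a non-constant bounded harmonic function, and let
\[
N(t)=\min_{l\in\bR}\int(u-l)^2\,d\mu_t .
\]
By the maximum principle $N>0$. Applying \eqref{Eqn:Mono} at the minimizing $l$ shows that $N$ is non-decreasing. The Poincar\'e inequality on the spheres in $B_t\setminus B_{t-1}$ then gives
\[
N'(t)\geq2e^{-(m-2)t}\int_{B_t}|\nabla u|^2\geq c_0\,t^{-c'm}N(t-1).
\]
Thus $N(t+2)\geq(1+c_0t^{-c'm})N(t)$ for large $t$. Since $c'm<1$, the function $N$ grows faster than any power of $t$. This contradicts $N(t)\leq Ca(t)\leq Ct^{c'(m-1)}$.
\end{proof}

\section{Examples beyond the thresholds}\label{Sect:Examples}

\subsection{A cone whose link contains a cylinder}

Both examples start from the following manifold.

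\begin{Lemma}\label{Lem:Core}
Given $b_0>1$, there are $x_0>0$ and a smooth even function $\rho$, equal to $1$ on $[-x_0,x_0]$ and to $\cos x$ near $\pm\pi/2$, with the following properties. The metric $g_0=dx^2+\rho^2g_\mS$ has curvature at most $b_0^2$. For every $b\geq b_0$, there is a Cartan-Hadamard metric of the form \eqref{Eqn:Warp} which, after $r$ is shifted by a constant, equals $dr^2+b^2r^2g_0$ for large $r$.
\end{Lemma}

\begin{proof}
Let $\psi$ be smooth and convex, with $\psi=r$ near 0, $\psi''>0$ on $[1,2]$, $\psi'(2)<b_0$, and $\psi'=b$ on $[3,\infty)$. We can take $\psi$ on $[0,2]$ to be independent of $b$. For small $\delta>0$, let $\xi:\bR\to[0,1]$ be an even cutoff, equal to 1 near 0 and supported in $(-\delta,\delta)$, with $|x\xi'|+|x^2\xi''|\leq\delta$. (A slowly varying function of $\log|x|$ will do.) Put $\vphi=\xi(x)(1-\cos x)$ and $\rho=\cos x+\vphi$. Then
\[
|\vphi|+|\vphi'|\leq C\delta\qquad\text{and}\qquad\vphi''\geq-C\delta .
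\]
Let $\eta(r)$ increase smoothly from 0 on $[0,1]$ to 1 on $[2,\infty)$, and take $J=\psi$ and $W=\psi\,(\cos x+\eta\vphi)$.

Where $\eta\vphi$ vanishes, the metric is radially symmetric with non-positive curvature. On $[1,2]\times[-\delta,\delta]$, the function $\psi\cos x$ has a positive definite Hessian and a gradient of length greater than 1, uniformly in small $\delta$. The perturbation lowers each of these by at most $C\delta$, so \eqref{Eqn:NPC} holds there. For $r\geq2$ the metric is $dr^2+\psi^2g_0$, and the curvature of $g_0$ is at most $1+C\delta\leq\psi'(2)^2$. So the curvature is non-positive there too.
\end{proof}

We use the shifted $r$ from now on, which does not affect any asymptotic statement. Fix a large $t_0$ in the conical region, and a smooth non-decreasing function $\eta(t)$ that equals 0 for $t\leq t_0$ and 1 for $t\geq t_0+1$. Dots denote derivatives in $t$.

\subsection{Lengthening the cylinder at its middle}

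\begin{proof}[Proof of Theorem \ref{THM:Volume}(2)]
Choose $b>1$ and $\beta>2/\sqrt{m-2}$ so that the prescribed limit equals $2\beta b^{m-1}|\mS^{m-2}|/m$. Apply Lemma \ref{Lem:Core} with $b_0=b$. Define $\ell(t)$ by $\ell=0$ for $t\leq t_0$ and
\[
\dot\ell=\beta\,\eta\,\frac{d}{dt}\sqrt{t\ltwo t}.
\]
If $t_0$ is large, then $0\leq\dot\ell\leq1/4$ and $\ddot\ell\geq-\dot\ell/2$. Let $\xi:\bR\to[0,1]$ be an even cutoff, equal to 1 near 0 and supported in $(-x_0,x_0)$. Set
\[
F=\big(x^2+e^{-2\ell(t)}\big)^{-1/2},\qquad f=1+\xi(x)\big(F-(x^2+1)^{-1/2}\big),
\]
and replace the cone by the metric with $J=brf$ and $W=br\rho$.

The metric has changed only where $\rho=1$. We have $\dot F=\dot\ell e^{-2\ell}F^3\geq0$ and
\[
\dot F+\ddot F\geq\big(\dot\ell+\ddot\ell-2\dot\ell^2\big)e^{-2\ell}F^3\geq0 ,
\]
so $J_r>0$ and $J_{rr}\geq0$. It follows that $W=br$ is convex on this part of the base, and $|\nabla W|=b>1$. Thus the manifold is Cartan-Hadamard. Since $\int\xi F\,dx=2\ell+O(1)$, the sphere of radius $r$ has area $b^{m-1}|\mS^{m-2}|\,r^{m-1}(2\ell+O(1))$. So $V$ has the prescribed asymptotics.

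It remains to verify the hypothesis of Lemma \ref{Lem:Criterion}. The construction follows the usual proof of the upper bound in the law of the iterated logarithm. Choose $\eps>0$ small enough that
\begin{equation}\label{Eqn:LIL}
\frac{(1-\eps)(1-2\eps)^2}{1+\eps}\cdot\frac{(m-2)\beta^2}{4}>1+\eps .
\end{equation}
Let $T_j=(1+\eps)^j$, let $T=T_{j_0}$ with $j_0$ large, and let
\[
U=\big\{t>T,\ x>e^{-(1-\eps)\ell(t)}\big\}.
\]
For $x>0$ let $f_\infty(x)=\lim_{t\to\infty}f$. Define $D(x)=\int_x^{x_0}f_\infty$ for $x\leq x_0$, and $D(x)=0$ for $x\geq x_0$. Then $D=\log(1/x)+O(1)$. In particular, $D\leq\ell+C$ on $U$, and $D\geq(1-2\eps)\ell(t)$ on the lateral boundary of $U$.

On $U\cap\{x\leq x_0\}$, the function $f$ is comparable to $1/x$, and $|f_x|\leq C/x^2$. Also, $f_\infty-f$ is $O(e^{-2\ell}x^{-3})$ and its $x$-derivative is $O(e^{-2\ell}x^{-4})$. So $q=f_\infty/f$ satisfies
\[
|q-1|+|q_x|/f\leq Ce^{-2\eps\ell}.
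\]
For any $\nu>0$, we use \eqref{Eqn:WarpLap} and $\sinh(\nu D)\leq\nu D\cosh(\nu D)$ to get
\[
r^2\Lap\cosh(\nu D)\leq b^{-2}\nu^2\big(q^2+D|q_x|/f\big)\cosh(\nu D)\leq\nu^2\cosh(\nu D)
\]
on $U$, provided $T$ is large. (The function $\cosh(\nu D)$ is $C^{1,1}$ across $x=x_0$.) Since $k=\dot f/f\geq0$, we also have $r^2\Lap e^{-\alpha t}\leq(\alpha^2-(m-2)\alpha)e^{-\alpha t}$ for $\alpha>0$. Therefore $e^{-t}$ is superharmonic on $U$, and so is $e^{-\alpha t}\cosh(\nu D)$ when
\[
\alpha=\frac{\nu^2}{(1-\eps)(m-2)}\leq\eps .
\]

Put $d_j=(1-2\eps)\ell(T_j)$ and $\nu_j=(1-\eps)(m-2)d_j/(2T_{j+1})$, and let $\alpha_j$ be the corresponding value of $\alpha$. Both $\nu_j$ and $\alpha_j$ tend to 0. Define
\[
H=e^{T-t}+\sum_{j\geq j_0}e^{\alpha_j(T_{j+1}-t)}\,\frac{\cosh(\nu_jD)}{\cosh(\nu_jd_j)} .
\]
By \eqref{Eqn:LIL}, for large $j$,
\[
\frac{e^{\alpha_jT_{j+1}}}{\cosh(\nu_jd_j)}\leq2\exp\Big(-\frac{(1-\eps)(m-2)d_j^2}{4T_{j+1}}\Big)\leq\frac{2}{(\log T_j)^{1+\eps}},
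\]
and this is summable. So the series converges locally uniformly and $H$ is superharmonic on $U$. If $j_0$ is large, then $H<1/2$ at points with $x\geq x_0$ and $t$ large. The first term of $H$ equals 1 when $t=T$. On the lateral boundary with $T_j\leq t\leq T_{j+1}$, the $j$th term is at least 1. Lemma \ref{Lem:Criterion} now applies.
\end{proof}

\subsection{Inflating the two ends}

\begin{proof}[Proof of Theorem \ref{THM:Curv} for $c>1/m$]
Fix $c'$ with $1/m<c'<\min(c,2/m)$. Take $\rho$ and $x_0$ from Lemma \ref{Lem:Core} with $b_0=2$. Let $\chi:\bR\to[0,1]$ be smooth and even, with $\chi=0$ for $|x|\leq x_0/2$ and $\chi=1$ for $|x|\geq x_0$. A non-negative function with bounded second derivative satisfies $\chi'^2\leq C\chi$. We can therefore choose $b\geq2$ with $|\chi''|\leq b^2/2$ and $\chi'^2\leq b^2\chi/4$.

Let $\lambda=1$ for $t\leq t_0$ and $\dot\lambda=\eta\,t^{c'-1}$. Then $0\leq\dot\lambda\leq1$, $\ddot\lambda\geq-\dot\lambda/2$, and $\dot\lambda/\lambda\sim c'/t$. Replace the cone by the metric with
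\[
J=br\lambda,\qquad W=brR,\qquad\text{where}\quad R=\rho\,(1-\chi+\chi\lambda).
\]
We have $J_r\geq b\lambda$ and $J_{rr}\geq b\dot\lambda/(2r)$. For $|x|\geq x_0$ the metric is $dr^2+J^2g_0$, which has non-positive curvature. For $|x|\leq x_0$ we have $W=br(1-\chi)+J\chi$, so $W_r\geq b$. In the frame $(\partial_r,\partial_x/J)$, the entries of $\Hess W$ there are
\[
\begin{gathered}
W_{rr}=\chi J_{rr}\geq\frac{b\chi\dot\lambda}{2r},\qquad
\partial_r\Big(\frac{W_x}{J}\Big)=\frac{\chi'\dot\lambda}{r\lambda^2},\\
\frac{W_{xx}}{J^2}+\frac{J_rW_r}{J}\geq\frac{b^2\lambda-|\chi''|}{J}\geq\frac b{2r}.
\end{gathered}
\]
By the choice of $b$, this matrix is non-negative. So the manifold is Cartan-Hadamard. Everywhere $W_{rr}/W\leq J_{rr}/J$, and $J_{rr}/J\sim c'/(r^2\log r)$. Hence \eqref{Eqn:Radial} holds.

For $x\geq0$, define
\[
P(t,x)=\int_x^{\pi/2}\!\!\int_{x'}^{\pi/2}\Big(\frac{R(t,x'')}{\lambda(t)\,R(t,x')}\Big)^{m-2}dx''\,dx' .
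\]
This function is bounded, and it is smooth across $x=\pi/2$, where it vanishes. Restricting the integral to $x'\leq x_0/2$ and $x''\geq x_0$ shows that $P(t,0)\geq p_0$ for a constant $p_0>0$. The last term of \eqref{Eqn:WarpLap}, applied to $P$, equals $b^{-2}\lambda^{-m}$.

Both $R/\lambda$ and $1/R$ are non-increasing in $t$, so $\dot P\leq0$. The first and second $t$-derivatives of each of them are at most $C/t$ and $C/t^2$ times the function itself, so $|\ddot P|\leq C/t^2$. Since $k\geq0$ and $c'm<2$, we conclude that $r^2\Lap P\leq Ct^{-c'm}$ for large $t$.

Let $\alpha=c'm-1>0$. For large $t$ we have $r^2\Lap t^{-\alpha}\leq-\frac\alpha2t^{-c'm}$. Therefore, for suitable $C$ and $T$, the function
\[
H=P/p_0+Ct^{-\alpha}+e^{T-t}
\]
is superharmonic on $U=\{t>T,\ x>0\}$. It is at least 1 on $\partial U$ and tends to 0 along $x=\pi/2$. Lemma \ref{Lem:Criterion} completes the proof.
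\end{proof}

\section{Harmonic functions missed by the limiting angle}

We now prove Theorem \ref{THM:Hidden}. The manifold is a product over the hyperbolic plane with two warping functions. Each is convex, but together they produce a drift that confines Brownian motion on the base to one of two parallel corridors. The choice of corridor is an invariant event which the limiting angle does not determine. Notation is local to this section.

\subsection{The metric}

Write the metric $g_{\bH}$ of $\bH^2$ as $ds^2+\cosh^2s\,dq^2$. The Busemann function $\beta=q+\log\cosh s$ satisfies
\[
|\nabla\beta|=1,\qquad\Hess\beta=g_\bH-d\beta^2,\qquad\ip{\nabla\beta}{\nabla s}=\tanh s .
\]
For $0<\alpha\leq1/6$, let $\beta_\pm=\beta\pm\alpha s$. Since $\Hess s=\tanh s\,(g_\bH-ds^2)$, we have
\begin{equation}\label{Eqn:Beta}
\Hess\beta_\pm+d\beta_\pm^2\geq\tfrac12g_\bH\qquad\text{and}\qquad\ip{\nabla\beta_+}{\nabla\beta_-}=1-\alpha^2 .
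\end{equation}
Let $B(\vphi)=\sin\vphi+\frac12\sin2\vphi$ and $\kappa(z)=\Lambda\log(2+z^2)$, and define $F$ by
\[
F(0)=0,\qquad F'(z)=\kappa(z)\,e^{B(z/\eps)} .
\]
We will choose $\alpha$ small, then $\eps$ small, and then $\Lambda$ large. With $n_+=1$ and $n_-=m-3$, let $M=\bH^2\times\bR^{n_+}\times\bR^{n_-}$ carry the complete metric
\[
g=g_\bH+G_+^2\,dy_+^2+G_-^2\,dy_-^2,\qquad G_\pm=\exp\big(F(\beta_\pm)/n_\pm\big).
\]

Write $f_\pm=F'(\beta_\pm)/n_\pm$ and $f_\pm'=F''(\beta_\pm)/n_\pm$. The curvature operator of $g$ is block diagonal. Its eigenvalues are among $-1$, $-f_\pm^2|\nabla\beta_\pm|^2$, $-(1-\alpha^2)f_+f_-$, and the eigenvalues of
\[
-\frac{\Hess G_\pm}{G_\pm}=-f_\pm\Hess\beta_\pm-(f_\pm^2+f_\pm')\,d\beta_\pm^2 .
\]
We have $|f_\pm'|\leq Cf_\pm/\eps$ with $C$ independent of $\Lambda$. So for large $\Lambda$ we get $f_\pm\geq2$ and $f_\pm^2+f_\pm'\geq f_\pm$ everywhere. By \eqref{Eqn:Beta}, all of the eigenvalues are then at most $-1$.

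Let $d$ be the distance from the origin in the base, and $r$ the distance from the origin in $M$. Then $|\beta_\pm|\leq2d\leq2r$, so $f_\pm\leq C\log(2+d)$ and
\begin{equation}\label{Eqn:Pinch}
-C\log^2(2+r)\leq-C\log^2(2+d)\leq K\leq-1 .
\end{equation}
In particular, Brownian motion does not explode. Its projection to $\bH^2$ is a diffusion with generator $L/2$, where
\[
L=\Lap_\bH+Z,\qquad Z=F'(\beta_+)\nabla\beta_++F'(\beta_-)\nabla\beta_- .
\]
Given this projection, the coordinates $y_\pm$ are independent Euclidean Brownian motions run with the clocks $\int_0^\tau G_\pm^{-2}$.

\subsection{Two corridors}

Introduce the rapid variables $\vphi=\beta/\eps$ and $\sigma=\alpha s/\eps$, and put
\[
A_\pm=e^{B(\vphi\pm\sigma)},\qquad Q(\vphi,\sigma)=\frac{A_+-A_-}{A_++A_-}=\tanh\frac{B(\vphi+\sigma)-B(\vphi-\sigma)}2 .
\]
Let $\overline Q(\sigma)$ be the mean of $Q$ over a period in $\vphi$. It has period $\pi$, since $Q(\vphi+\pi,\sigma+\pi)=Q(\vphi,\sigma)$. The argument of $\tanh$ has mean 0, and $B'^3$ has mean $3/4$. Expanding $\tanh$ therefore gives
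\[
\overline Q(\sigma)=-\sigma^3/4+O(\sigma^5).
\]
Fix $\sigma_0\in(0,1)$ such that $\sigma\overline Q(\sigma)<0$ for $0<|\sigma|\leq\sigma_0$. Define
\[
Y=\sigma-\alpha^2\psi(\vphi,\sigma),\qquad\psi(\vphi,\sigma)=\int_0^\vphi\big(Q(\vphi',\sigma)-\overline Q(\sigma)\big)\,d\vphi' .
\]
The function $\psi$ is smooth and periodic in both variables. For $j=0,1$ let $Y_j=Y-j\pi$. For a large $\beta_0$, the corridors are
\[
\Omega_j=\{|Y_j|<\sigma_0,\ \beta>\beta_0\}.
\]
They are disjoint, and for small $\alpha$ they lie in the strip $|\sigma|\leq10$.

\begin{Lemma}\label{Lem:Trap}
The constants $\alpha,\eps,\Lambda,\beta_0$ can be chosen so that the following holds for $j=0,1$. The probability that the diffusion on the base never leaves $\Omega_j$ tends to $1$ as $\beta\to\infty$, uniformly over starting points with $|Y_j|\leq\sigma_0/2$.
\end{Lemma}

\begin{proof}
Write $\kappa$ for $\kappa(\beta)$. In the strip we have $s=O(\eps)$ and $\kappa(\beta_\pm)=(1+O(\eps))\kappa$, where the implied constants may depend on $\alpha$ but not on $\Lambda$. Hence
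\[
Z=\kappa\,(A_++A_-)\big(\nabla\beta+\alpha Q\nabla s+O(\eps)\big).
\]
Setting $N=\kappa(A_++A_-)/\eps$, we get $Z\vphi=N(1+O(\eps))$ and $Z\sigma=N(\alpha^2Q+O(\eps))$. It follows that
\[
\begin{split}
ZY&=N\big(\alpha^2Q(1-\alpha^2\psi_\sigma)-\alpha^2(Q-\overline Q(\sigma))+O(\eps)\big)\\
&=N\big(\alpha^2\overline Q(Y_j)+O(\alpha^4)+O(\eps)\big),
\end{split}
\]
where the constant in $O(\alpha^4)$ is absolute. Fix $\alpha$ and then $\eps$ so small that $|s|\leq1/4$ in the strip, and that for constants $c_1,C$ independent of $\Lambda$,
\[
\begin{gathered}
|Z|\leq C\kappa\quad\text{and}\quad Z\beta\geq c_1\kappa\qquad\text{on $\Omega_j$,}\\
Y_j\,ZY_j\leq-c_1\kappa\qquad\text{where $\sigma_0/2\leq|Y_j|\leq\sigma_0$.}
\end{gathered}
\]

For $\gamma\in(0,1)$, let $S=\gamma\kappa\,(Y_j^2-\sigma_0^2)$. On $\Omega_j$ we have $|\nabla S|+|\Lap_\bH S|\leq C\gamma\kappa$, again with $C$ independent of $\Lambda$. Also $ZS\leq2\gamma\kappa\,Y_jZY_j$, because $Z\kappa\geq0$. Thus, where $|Y_j|\geq\sigma_0/2$,
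\[
Le^S\leq e^S\big(C\gamma^2\kappa^2+C\gamma\kappa-2c_1\gamma\kappa^2\big).
\]
Fix $\gamma$ with $C\gamma\leq c_1$. Then the right side is negative for large $\beta$.

Now fix $\Lambda$ large enough for \eqref{Eqn:Pinch}, and such that $\Lambda\gamma\sigma_0^2\geq4$. Where $|Y_j|\leq\sigma_0/2$ we have $e^S\leq\beta^{-6}$, and so $Le^S\leq C\kappa^2\beta^{-6}$. Finally,
\[
L(1/\beta)=-(1+Z\beta)\beta^{-2}+2\beta^{-3}\leq-\beta^{-2}
\]
for large $\beta$. So if $\beta_0$ is large, $H=e^S+\beta_0/\beta$ satisfies $LH\leq0$ on $\Omega_j$ and $H\geq1$ on $\partial\Omega_j$. The probability of leaving $\Omega_j$ is therefore at most $H$, and the lemma follows.
\end{proof}

\subsection{The invariant event}

\begin{proof}[Proof of Theorem \ref{THM:Hidden}]
Let $E_j$ be the event that the projection of $X_\tau$ eventually stays in $\Omega_j$, and let $h_j(x)=\Prob^x(E_j)$. These are bounded harmonic functions with $h_0+h_1\leq1$. By Lemma \ref{Lem:Trap} and the strong maximum principle, both are everywhere positive.

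On $E_j$, the process $\beta(X_\tau)$ eventually has drift at least $1/2$, and its martingale part is a standard Brownian motion. So $\beta$ and $\beta_\pm$ grow at least linearly in $\tau$, and both clocks $\int_0^\infty G_\pm^{-2}$ are finite. Hence $y=(y_+,y_-)$ converges to a limit $y_\infty$. Conditionally on the path in the base, $y_\infty$ is a non-degenerate Gaussian vector. Thus, for each $j$, the law of $y_\infty$ on $E_j$ is equivalent to Lebesgue measure on $\bR^{m-2}$.

For fixed $y$, the curve $\{s=0\}\times\{y\}$ is a geodesic. Let $\Xi(y)$ be its endpoint as $q\to\infty$. These geodesics depend continuously on $y$. On $E_j$ we have $|s|\leq1/4$ eventually, $q\to\infty$, and $y\to y_\infty$. It follows that $\theta_\infty=\Xi(y_\infty)$ on $E_0\cup E_1$.

Suppose that $h_0$ had the form \eqref{Eqn:Rep}. By the Markov property and martingale convergence, $f(\theta_\infty)=\lim h_0(X_\tau)$ would almost surely be the indicator of $E_0$. Looking at $E_0$, we would get $f\circ\Xi=1$ almost everywhere. Looking at $E_1$, we would get $f\circ\Xi=0$ almost everywhere. This is a contradiction.

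Next, fix $y$. By Lemma \ref{Lem:Trap}, $h_0$ tends to 1 along $\{Y=0\}\times\{y\}$ and to 0 along $\{Y=\pi\}\times\{y\}$ as $\beta\to\infty$. Both sets stay within bounded distance of a geodesic ending at $\Xi(y)$. So $h_0$ has no non-tangential limit at any point of $\Xi(\bR^{m-2})$, a set of positive harmonic measure. This settles the first manifold.

For the second, let $\tilde g=e^{2w}g$, where $e^w=\log(T^2+d^2)$ and $T$ is large. We have $|\nabla w|\leq C/((T+d)\log(T+d))$. The Hessian of $w$ is $O(1/T)$ in the base directions. In the fiber directions it equals $\ip{\nabla w}{\nabla\log G_\pm}$, which is also $O(1/T)$. So the sectional curvatures satisfy $\tilde K=e^{-2w}(K+O(1/T))$, and \eqref{Eqn:Pinch} gives
\[
-C\leq\tilde K\leq-\frac1{2\log^2(T^2+d^2)} .
\]
The $\tilde g$-distance from the origin is at least $d$. So a constant multiple of $\tilde g$ has the stated curvature bounds.

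Brownian motion for $\tilde g$ is a time change of the diffusion with generator $\frac12(\Lap_g+(m-2)\nabla w)$, and a time change affects neither the events $E_j$ nor the limits. The additional drift lies in the base and tends to 0. It contributes at most $C\gamma\kappa$ to $LS$ and $o(1)$ to $L\beta$, so the proof of Lemma \ref{Lem:Trap} and the description of $y_\infty$ remain valid. The curves $\{s=0\}\times\{y\}$ are still geodesics, by symmetry of $w$ in $s$. On $E_j$, the path is within $\tilde g$-distance $O(\log q)$ of a point of such a geodesic whose distance from the origin is at least $q$. Its limiting angle is therefore again a function of $y_\infty$, and the same contradiction results.
\end{proof}

\subsection{The role of the logarithm}

On the first manifold, the ball of radius 1 about $X_\tau$ eventually meets both $\{Y=0\}$ and $\{Y=\pi\}$, on the event $E_0$. So with positive probability, the oscillation of $h_0$ on that ball tends to 1. No slower growth of curvature allows this.

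\begin{Prop}\label{Prop:Log}
Let $M$ be a Cartan-Hadamard manifold whose Ricci curvature is $o(\log^2r)$ as $r\to\infty$. For every bounded harmonic function $h$ and every $D>0$, almost surely,
\[
\liminf_{\tau\to\infty}\ \osc_{B(X_\tau,D)}h=0 .
\]
\end{Prop}

\begin{proof}
For large $n$, let $\tau_n$ be the hitting time of $\{r=n(D+2)\}$, and let $x_n=X_{\tau_n}$. Let $\tau_n'\leq\tau_{n+1}$ be the subsequent exit time from $B(x_n,D+1)$. By the gradient estimate of Cheng and Yau \cite{ChengYau}, for large $n$ the exit distribution from this ball starting at $x_n$ dominates $n^{-1/2}$ times the one starting at any $x'\in B(x_n,D)$. Jensen's inequality then gives
\[
\E\big[(h(X_{\tau_n'})-h(x_n))^2\,\big|\,x_n\big]\geq n^{-1/2}\sup_{x'\in B(x_n,D)}\big(h(x')-h(x_n)\big)^2 .
\]
The expectations of the left sides have a finite sum, because $h(X_\tau)$ is a bounded martingale and the intervals $[\tau_n,\tau_n']$ are disjoint. Since $\sum n^{-1/2}$ diverges, the suprema almost surely have lower limit 0.
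\end{proof}

\end{document}
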